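\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\mfS}{\mathfrak{S}}
\newcommand{\mfM}{\mathfrak{M}}
\newcommand{\mft}{\mathfrak{t}}
\newcommand{\vphi}{\varphi}
\newcommand{\ue}{\underline{\varepsilon}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Rcris}{\mathrm{Rep}^{r,\mathrm{cris}}_{\mathrm{tor}}(G_K)}
\newcommand{\Rpcris}{\mathrm{Rep}^{r,\mathrm{ht},\mathrm{pcris}(s)}_{\mathrm{tor}}(G_K)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Uniform bounds for Galois equivariance of homomorphisms between torsion potentially crystalline representations}
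\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G_s$ and $G_\infty$ be the absolute Galois groups of the $s$-th layer and of the union of a Kummer tower over a $p$-adic field $K$ of ramification index $e$. Ozeki proved that $G_\infty$-equivariant homomorphisms between torsion (potentially) crystalline representations with Hodge-Tate weights in $[0,r]$ are $G_s$-equivariant when $e(r-1)<p-1$. We prove this for all $p$, $e$ and $r$ once $s$ exceeds a bound independent of the power of $p$ killing the representations. For $K$ finite over $\Q_p$ the bound is optimal up to an absolute constant. It is linear in $r$, and the logarithmic bound proposed by Ozeki fails. We find the exact bound for $r=2$, and for torsion crystalline representations killed by $p$.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a prime $p$ and an integer $r\ge 2$. Let $K$ be a complete discretely valued field of characteristic $0$ whose residue field is perfect of characteristic $p$, and write $e$ for its absolute ramification index. Choose a uniformizer $\pi=\pi_0$ and elements $\pi_n\in\overline K$ with $\pi_{n+1}^p=\pi_n$. The absolute Galois groups of $K$, $K(\pi_s)$ and $K_\infty=\bigcup_nK(\pi_n)$ are written $G_K$, $G_s$ and $G_\infty$. By a theorem of Kisin \cite[Theorem 0.2]{Kis}, a $G_\infty$-equivariant map between crystalline $\Q_p$-representations of $G_K$ is $G_K$-equivariant. This fails for torsion representations, and one asks for which $s$ such a map must be $G_s$-equivariant.

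We use the categories of Ozeki \cite{Oz1}. The objects of $\Rcris$ are the quotients of two $G_K$-stable lattices in a crystalline representation with Hodge-Tate weights in $[0,r]$. The larger category $\Rpcris$ consists of the torsion representations $T$ of $G_K$ with $T|_{G_s}\simeq L_2/L_1$. Here $L_1,L_2$ are free $\Z_p$-representations of $G_K$ of height $\le r$, whose restrictions to $G_s$ are lattices $L_1\subset L_2$ in a crystalline representation of $G_s$ with weights in $[0,r]$.

For odd $p$, Ozeki proved that a $G_\infty$-equivariant homomorphism $T\to T'$ is $G_s$-equivariant in two situations \cite[Theorems 1.2 and 1.4]{Oz1}:
\begin{itemize}
\item $T,T'\in\Rpcris$ and $e(r-1)<p-1$;
\item $T,T'\in\Rcris$ are killed by $p^n$ and $s>n-1+\log_p(r-(p-1)/e)$.
\end{itemize}
The first result extends work of Breuil and Abrashkin, and the second refines a bound of Caruso and Liu \cite{CL}. Pham and Yin \cite{PY} recently proved a version of the first, for $s=0$, with labelled weights and reductive groups, again for small weights. When $e(r-1)\ge p-1$, all the bounds that we know of grow with $n$.

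\begin{question}[cf.\ {\cite[Question 1.5]{Oz1}}]\label{que}
Is there an $s$ which works for all objects of $\Rcris$? Does $s>\log_p(r-(p-1)/e)$ suffice?
\end{question}

We show that the answers are yes and no, respectively. Put
\[
e_0=\frac e{p-1},\qquad
\kappa=\begin{cases}e_0&\text{if }e_0\le1,\\ 1+\log_pe_0&\text{if }e_0\ge1.\end{cases}
\]
Let $j\ge0$ be the least integer with $e(r-1)<p^j(p-1)$, and put
\[
s_0=j(r-1)+\lfloor\log_p(r-1)\rfloor .
\]
Our main theorem has no hypothesis on $p$, $e$ or $r$.

\begin{theorem}\label{Main1}
Suppose $s\ge\min\{s_0,\,68\kappa r\}$. Then every $G_\infty$-equivariant homomorphism between objects of $\Rpcris$ is $G_s$-equivariant.
\end{theorem}

\noindent
We have $s_0=0$ exactly when $e(r-1)<p-1$, and this case is Ozeki's first theorem. The bound $s_0$ comes from a stronger statement.

\begin{theorem}\label{Main2}
In a crystalline $\Q_p$-representation of $G_K$ with Hodge-Tate weights in $[0,r]$, every $G_\infty$-stable lattice is $G_{s_0}$-stable.
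\end{theorem}

Let $s(K,r)$ be the least $s$ such that all $G_\infty$-equivariant homomorphisms in $\Rcris$ are $G_s$-equivariant. The next theorem shows that Theorem \ref{Main1} is optimal up to an absolute constant, even for this smaller category.

\begin{theorem}\label{Main3}
Suppose that $K$ is finite over $\Q_p$ and $e(r-1)\ge p-1$.
\begin{enumerate}
\item[$(1)$] We have $\frac14\kappa(r-1)\le s(K,r)\le68\kappa r$.
\item[$(2)$] If $e\ge p-1$, then $\lfloor\kappa\rfloor(r-1)\le s(K,r)\le\kappa(r-1)+r\log_p(r-1)$.
\item[$(3)$] If $e\ge p^{j-1}(p-1)$, then $s(K,r)=j(r-1)$.
\end{enumerate}
\end{theorem}

\noindent
In particular, for every finite $K/\Q_p$, the number $s(K,2)$ is the least $s$ with $e<p^s(p-1)$. For fixed $p$ and $r$ we have $s(K,r)=(r-1)\log_pe+O(1)$. The bound proposed in Question \ref{que} fails for every such $K$ when $r$ is large, and for $r=2$ when $e\ge p(p-1)$.

We also sharpen Ozeki's second theorem, whose hypothesis can be written as $er<p^{s-n+1}e+p-1$.

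\begin{theorem}\label{Main4}
Suppose $s\ge n-1\ge0$ and $er<p^{s-n+1}(e+p-1)$. Then every $G_\infty$-equivariant homomorphism between objects of $\Rcris$ killed by $p^n$ is $G_s$-equivariant. If $n=1$ and $K$ is finite over $\Q_p$, the condition $er<p^s(e+p-1)$ is also necessary.
\end{theorem}

Two problems are left open. We do not determine $s(K,r)$ exactly in general, and the constant $68$ is crude (see Remark \ref{const}). Moreover, $s_0$ grows like $r\log_pr$, and we do not know whether Theorem \ref{Main2} holds with a bound linear in $r$.

The proof in \cite{Oz1} rests on a congruence of Gee, Liu and Savitt \cite{GLS} for the Galois action on a crystalline Kisin module. We use its analogues of all orders. We deduce them from the theorem of Bhatt and Scholze \cite{BS} by means of a twisted derivation of the kind used in \cite{GLQ}, \cite{Ts}. They give an approximate linear recurrence for the Galois conjugates of a $G_\infty$-invariant vector. For a suitable Gauss valuation, the characteristic roots have irrational valuation while the terms have integral valuation, and this bounds the denominators of the terms. Gauss valuations were used by Gabber and Li \cite{GaL} for a similar purpose, to bound torsion in Breuil--Kisin cohomology. The deduction of torsion statements from stability of lattices is also the route of \cite{PY}.

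Our main examples are the $p^n$-torsion points of a Tate curve, treated for $n=1$ in \cite[Section 5]{Oz1}. Gao and Liu \cite{GL} construct crystalline lifts with weights linear in $n$ for any lattice modulo $p^n$, with a constant depending on the rank and the residue field. This already suffices to exclude a logarithmic bound. We construct lifts whose weights have the size required by Theorem \ref{Main3}.

The paper is arranged as follows. Section 2 collects known facts and reduces the problem to lattices in crystalline representations of $G_K$. Section 3 proves the higher congruences. Section 4 contains the upper bounds, and Section 5 the lower bounds.

\medskip
\noindent
{\bf Notation and convention:}
The case $p=2$ is allowed everywhere. The cyclotomic character $\chi$ has Hodge-Tate weight $1$, and $v_p(p)=1$. We write $I_K$ for the inertia subgroup of $G_K$. For a lattice $L$ we put $L^\vee=\Hom(L,\Z_p)$, and we extend linear forms by scalars without changing their names.

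\section{Preliminaries}

\subsection{Basic notations}

Let $R=\varprojlim\cO_{\overline K}/p$, $A=W(R)$ and $B=W(\mathrm{Fr}\,R)$. Note that $B\cap A[1/p]=A$. Let $\underline\pi=(\pi_n)\in R$, and let $\ue\in R$ be given by compatible primitive $p^n$-th roots of unity. We normalize the valuation $v$ of $R$ by $v(\underline\pi)=1$; it takes rational values. Put
\[
u=[\underline\pi],\qquad \mft=[\ue^{1/p}]-1,\qquad \xi=\vphi(\mft)/\mft\in A .
\]
The reduction of $\mft$ modulo $p$ has valuation $e_0$, and $u,\mft$ are units of $B$. Let $W$ be the Witt ring of the residue field of $K$, let $\mfS=W[\![u]\!]\subset A$, and let $E(u)$ be the Eisenstein polynomial of $\pi$. Then $E(u)A=\xi A$.

Define $c\colon G_K\to\Z_p$ by $g(u)=[\ue]^{c(g)}u$. Then $c(gh)=c(g)+\chi(g)c(h)$. The map $c$ identifies $G_K/G_\infty$ with $\Z_p$, and $G_s=c^{-1}(p^s\Z_p)$. Choose $\gamma\in I_K\cap G_\infty$ such that
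\[
m=v_p(\chi(\gamma)-1)
\]
is minimal. Choose $g_1$ with $c(g_1)=1$, and put $\tau=\gamma g_1\gamma^{-1}g_1^{-1}$. Then $\chi(\tau)=1$ and $c(\tau)=\chi(\gamma)-1$. Hence $\tau$ and $G_\infty$ generate $G_m$ topologically.

\begin{lemma}\label{mlem}
If $e_0<1$ then $m=0$. In general $m\le\kappa+1$.
\end{lemma}

\begin{proof}
Put $q=p$ for odd $p$ and $q=4$ for $p=2$. Let $F=K^{\mathrm{ur}}$ and $F'=F(\mu_q)$. The extension $F(\mu_{p^\infty})/F'$ is procyclic. If it contained a $q$-th root of $\pi$, then by Kummer theory $\pi$ would be a root of unity times a $q$-th power in $F'$. This is impossible because $[F':F]<q$. So the subgroup $c(G_{F(\mu_{p^\infty})})$ of $\Z_p$ has index at most $q/p$. This index is the degree over $F$ of $F(\mu_{p^\infty})\cap FK_\infty$, a field which contains $\mu_{p^m}$. Thus $m\ge1$ implies $p^{m-1}(p-1)\le eq/p$.
\end{proof}

\subsection{Gauss valuations}

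Let $x>1/e$ be an \emph{irrational} number. For $a=\sum_{i\gg-\infty}p^i[a_i]\in A[1/p]$ put
\[
w(a)=\min_i\,(i+xv(a_i)).
\]
This is a valuation extending $v_p$ \cite[Section 1.4]{FF}, and $w\ge0$ on $A$. For $a\ne0$ we can write uniquely $w(a)=i+x\cdot\ord(a)$ with $i\in\Z$ and $\ord(a)\in\Q_{\ge0}$, and then $\ord(a)=v(a_i)$. If $a\in A$, then $\ord(a)\le w(a)/x$. On $\mfS$ we have $w(\sum f_Mu^M)=\min_M(v_p(f_M)+Mx)$, and exactly one $M$ attains the minimum.

\begin{lemma}\label{detect}
Let $k\ge1$ be an integer and let $a\in A[1/p]$ be nonzero. If $a\in B+u^kA[1/p]$ and $\ord(a)<k$, then $w(a)\ge x\cdot\ord(a)\ge0$.
\end{lemma}

\begin{proof}
The $a_i$ with $i<0$ depend only on $a$ modulo $B$, so they satisfy $v(a_i)\ge k$. Hence the minimum defining $w(a)$ is attained at some $i\ge0$.
\end{proof}

Put $\omega=w(\mft)$. Since $E(u)$ is Eisenstein, $w(\vphi^l(\xi))=\min\{1,p^lex\}$ for all $l\in\Z$. We have $\mft=\vphi^{-N}(\mft)\prod_{l=1}^N\vphi^{-l}(\xi)$ and $0\le w(\vphi^{-N}(\mft))\le xe_0/p^N$. Therefore
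\begin{equation}\label{omega}
\omega=\sum_{l\ge1}\min\{1,ex/p^l\}\le i+xe_0/p^i\qquad\text{for every integer }i\ge0,
\end{equation}
with equality if $p^i<ex<p^{i+1}$. In particular $\omega$ is irrational. For nonzero $b\in\Z_p$, the element $[\ue]^b-1$ is a unit times $\mft\prod_{l=0}^{v_p(b)}\vphi^l(\xi)$. As $ex>1$, we get
\begin{equation}\label{roots}
w([\ue]^b-1)=\omega+1+v_p(b).
\end{equation}

\subsection{Kisin modules}

Let $V$ be a crystalline representation of $G_K$ with weights in $[-a,b]$, where $a,b\ge0$, and let $L\subset V$ be a $G_\infty$-stable lattice. Its covariant Kisin module is a finite free $\mfS$-submodule $\mfM=\mfM(L)$ of $(B\otimes L)^{G_\infty}$ with the following properties.
\begin{itemize}
\item $B\otimes_\mfS\mfM=B\otimes L$, and the $p$-adic completion of $\mfM[1/u]$ is the \'etale $\vphi$-module of $L$.
\item $\mfM[1/p]$ depends only on $V$.
\item We have
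\begin{equation}\label{sandwich}
\mft^aA\otimes L\subset A\otimes_\mfS\mfM\subset\mft^{-b}A\otimes L .
\end{equation}
\end{itemize}
For $a=0$, this is the dual of the module given by \cite[Lemma 2.1.15 and Proposition 2.1.12]{Kis}, and \eqref{sandwich} follows from \cite[Theorem 3.2.2]{Li}. The general case is obtained by a Tate twist.

\begin{lemma}\label{pole}
Suppose that the class of $y\in V$ in $V/L$ is fixed by $G_\infty$. Then there is $f\in\mfS$ with $w(f)\le a\omega$ and $fy\in\mfM[1/p]+B\otimes L$.
\end{lemma}

\begin{proof}
Take $N$ with $y\in p^{-N}L$, and put $\overline\mfM=p^{-N}\mfM/\mfM$. The class $\bar y$ lies in the \'etale $\vphi$-module $\overline\mfM[1/u]$ of $p^{-N}L/L$. Let $J\subset\mfS$ be the annihilator of its image in $\overline\mfM[1/u]/\overline\mfM$. Since $A$ is flat over $\mfS$ \cite[Lemma 4.30]{BMS}, the annihilator after tensoring with $A$ is $JA$. It contains $\mft^a$ by \eqref{sandwich}. So some $f\in J$ has $w(f)\le w(\mft^a)$.
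\end{proof}

\subsection{Reduction to lattices in crystalline representations}

The next lemma is essentially contained in \cite{Oz2}; see also \cite[Section 6.2]{Ga}.

\begin{lemma}\label{descent}
Let $T\in\Rpcris$. There are a crystalline representation $V$ of $G_K$ with weights in $[0,r]$ and lattices $L_1\subset L_2\subset V$, stable under both $G_s$ and $G_m$, such that $T|_{G_s}\simeq L_2/L_1$.
\end{lemma}

\begin{proof}
Let $L$ be a free $\Z_p$-representation of $G_K$ of height $\le r$ which is crystalline over $K(\pi_s)$. By \cite[Corollary 3.16]{Oz2}, there are a semi-stable representation $V$ of $G_K$ with weights in $[0,r]$ and an isomorphism $\iota\colon L[1/p]\to V$ which is $G_n$-equivariant for some $n$. Being also potentially crystalline, $V$ is crystalline.

The subrepresentation of $\Hom(L[1/p],V)$ generated by $\iota$ has finite image and is crystalline over $K(\pi_s)$. So $I_K\cap G_s$ acts trivially on it. Hence so does the normal closure of this group in $G_K$, which contains $\tau$. Since $\iota$ is also fixed by $G_\infty$, it is fixed by $G_s$ and by $G_m$.

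Apply this to the two lattices defining $T$. The resulting $G_s$-equivariant isomorphism between the two crystalline representations is $G_K$-equivariant by Kisin's theorem.
\end{proof}

Let $L_1\subset L_2\subset V$ and $L_1'\subset L_2'\subset V'$ be $G_\mu$-stable lattices in representations of $G_K$, and let $\phi\colon L_2/L_1\to L_2'/L_1'$ be $G_\infty$-equivariant. The inverse image $\Gamma_\phi\subset L_2\oplus L_2'$ of the graph of $\phi$ is a $G_\infty$-stable lattice in $V\oplus V'$. For $g\in G_\mu$ and $n\ge0$ we have
\begin{equation}\label{graph}
p^ng\Gamma_\phi\subset\Gamma_\phi\iff p^n(g\phi-\phi g)=0 .
\end{equation}

\section{Higher congruences for the Galois action}

Fix $c_0\in\Z_p$ and put
\[
Q=[\ue]^{c_0},\qquad P_k(Z)=\prod_{i=0}^{k-1}(Z-Q^i)=\sum_\alpha p_{k,\alpha}Z^\alpha .
\]
For $z\in\mfM[1/p]$ and an integer $\alpha\ge0$, let $z_\alpha=gz$, where $g\in G_K$ is any element with $c(g)=c_0\alpha$. This is well defined because $G_\infty$ fixes $z$. Put $D_kz=\sum_\alpha p_{k,\alpha}z_\alpha$. The identity $Z^\alpha=\sum_k\binom\alpha k_QP_k(Z)$, with Gaussian binomial coefficients, gives
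\begin{equation}\label{newton}
z_\alpha=\sum_{k=0}^\alpha\binom\alpha k_QD_kz .
\end{equation}

\begin{proposition}\label{cong}
For all $k\ge0$ and $z\in\mfM[1/p]$ we have $D_kz\in(u\mft)^kA[1/p]\otimes_\mfS\mfM$.
\end{proposition}

\begin{proof}
We may assume that $L$ is $G_K$-stable and $z\in\mfM$. By \cite[Theorem 1.2]{BS}, $L$ is the \'etale realization of a prismatic $F$-crystal on $\cO_K$. Its value on the prism $(\mfS,E(u))$ is $\mfM$. By \cite[Example 2.6]{BS}, the self-coproduct of this prism is
\[
\mfS^{(1)}=\mfS[u']\Bigl\{\frac{u'-u}{E(u)}\Bigr\}^\wedge_{(p,E(u))},
\]
which is topologically generated as a $\delta$-$\mfS$-algebra by $(u'-u)/E(u)$. Let $\mathrm{ev}_\alpha\colon\mfS^{(1)}\to A$ be the $\delta$-$\mfS$-algebra map with $u'\mapsto Q^\alpha u$. The descent datum of the crystal gives an element of $\mfS^{(1)}\otimes_\mfS\mfM$ whose image under $\mathrm{ev}_\alpha$ is $z_\alpha$ for every $\alpha$.

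Consider the ring of sequences $(\Phi_\alpha)_{\alpha\ge0}$ in $B$, with the product of the weak topologies. Let $\sigma$ be the shift, $(\sigma\Phi)_\alpha=\Phi_{\alpha+1}$. Let $U=(Q^\alpha u)_\alpha$ and $\nabla=(U\mft)^{-1}(\sigma-1)$. From $(\sigma-Q^k)U^k=Q^kU^k(\sigma-1)$ we get by induction
\[
P_k(\sigma)=Q^{k(k-1)/2}(U\mft)^k\nabla^k .
\]
Let $\cA$ be the set of $\Phi$ such that $\nabla^k\Phi$ has entries in $A$ for all $k\ge0$. It suffices to show that $(\mathrm{ev}_\alpha)_\alpha$ maps $\mfS^{(1)}$ into $\cA$.

The set $\cA$ is a closed $A$-module containing $1$. We have
\[
\nabla\sigma=Q\sigma\nabla,\qquad
\nabla(\Phi\Psi)=\sigma(\Phi)\nabla\Psi+\Psi\nabla\Phi,\qquad
\nabla\vphi=U^{p-1}\xi\,\vphi\nabla .
\]
The first two formulas show that $\cA$ is a $\sigma$-stable ring. Since $\mft E(u)$ divides $Q-1$, the sequence $(U-u)/E(u)$ has entries in $A$, and $\nabla$ maps it to the constant $(Q-1)/(\mft E(u))\in A$. So this sequence lies in $\cA$, and so does $U$. The third formula now shows that the $\cA$-span of $\vphi(\cA)$ is $\nabla$-stable, whence $\vphi(\cA)\subset\cA$. Finally, $p\Phi\in\cA$ implies $\Phi\in\cA$, because $B\cap A[1/p]=A$. Thus $\cA$ is a closed $\delta$-$A$-algebra containing $(U-u)/E(u)$, as required.
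\end{proof}

\section{Galois equivariance theorems}

\subsection{Stability of lattices}

In this subsection $L$ is a $G_\infty$-stable lattice in a crystalline representation of $G_K$ with weights in $[0,r]$. By \eqref{sandwich}, any $y\in L$ is an $A$-linear combination of elements of $\mfM$. Hence, for $g\in G_K$ and $\ell\in L^\vee$,
\begin{equation}\label{span}
\mft^r\ell(gy)\in\sum_{z\in\mfM}A\cdot\mft^r\ell(gz),\qquad\text{while }\ \mft^r\ell(\mfM)\subset A .
\end{equation}

\begin{proposition}\label{expo}
We have $p^{j(r-1)}gL\subset L$ for all $g\in G_K$.
\end{proposition}

\begin{proof}
Take $c_0=c(g)$, so that $gz=z+D_1z$. By Proposition \ref{cong} and \eqref{span}, we have $\mft^r\ell(gy)\in A+u\mft A[1/p]$. Thus $a=\mft^{r-1}\ell(gy)$ lies in $B+uA[1/p]$. Suppose $a\ne0$, and choose $x$ with $p^j<ex<p^{j+1}$. By \eqref{omega}, $\ord(a)=(r-1)e_0/p^j<1$. Lemma \ref{detect} gives $v_p(\ell(gy))+j(r-1)\ge0$.
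\end{proof}

\begin{proposition}\label{level}
Let $\mu,d\ge0$ and $n\ge1$ be integers with $er<p^d(e+p-1)$. If $p^ngL\subset L$ for all $g\in G_\mu$, then $L$ is $G_{\mu+n-1+d}$-stable.
\end{proposition}

\begin{proof}
Put $h=n-1+d$ and take $c_0=p^\mu$. By continuity it suffices to show $gL\subset L$ when $c(g)=p^\mu\alpha$ for a positive integer $\alpha$ divisible by $p^h$. Let $z\in\mfM$ and $\ell\in L^\vee$. By hypothesis $p^n\ell(D_kz)\in B$. So Proposition \ref{cong} gives $p^n\mft^r\ell(D_kz)\in(u\mft)^kA$. By \eqref{newton} and \eqref{span}, for $y\in L$ we get
\begin{equation}\label{ideal}
p^n\mft^r\ell(gy)\in p^nA+\sum_{k\ge1}(u\mft)^k\binom\alpha k_QA .
\end{equation}

Let $\varpi$ be the Teichm\"uller lift of $u\mft$ mod $p$; its reduction has valuation $1+e_0$. Consider the ideals
\[
I_i=(p^{i+1},\,p^i\varpi,\,p^{i-1}\varpi^p,\dots,\varpi^{p^i})\subset A .
\]
We have $(u\mft)^{p^i}\equiv\varpi^{p^i}$ mod $p^{i+1}$, so $(u\mft)^{p^i}\in I_i$. Also $(p,\varpi^{p^{l-1}(p-1)})I_{l-1}\subset I_l$ for $l\ge1$. The $p^l$-th cyclotomic polynomial, evaluated at $Q$, is $\vphi^{\mu+l}(\xi)$. This element lies in $(p,u^{ep^l})\subset(p,\varpi^{p^{l-1}(p-1)})$, because $e+p-1\le ep$.

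Given $k\ge1$, put $i=\min\{v_p(k),h\}$. Then $\binom\alpha k_Q$ is divisible by the product of these cyclotomic polynomials for $i<l\le h$. Hence $(u\mft)^k\binom\alpha k_Q\in I_h\subset(p^n,\varpi^{p^d})$.

Suppose that $p^n\ell(gy)\in\Z_p$ has valuation $b<n$. Comparing the $b$-th Teichm\"uller coordinates in \eqref{ideal} gives $re_0\ge p^d(1+e_0)$. This contradicts the hypothesis on $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main2}]
If $j=0$, this is Proposition \ref{expo}. Otherwise apply Proposition \ref{level} with $\mu=0$, $n=j(r-1)$ and $d=\lfloor\log_p(r-1)\rfloor+1$. The hypothesis on $d$ holds because $r\le p^d$.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem \ref{Main4}]
By \eqref{graph}, Proposition \ref{level} applies to $\Gamma_\phi$ with $\mu=0$ and $d=s-n+1$. So $\Gamma_\phi$ is $G_s$-stable.
\end{proof}

\subsection{Invariant vectors}

To obtain a bound linear in $r$ we use Proposition \ref{cong} with large $k$. We need the following lemma on recurrences.

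\begin{lemma}\label{recur}
Let $\eta_1\ge\dots\ge\eta_d>0$ be elements of $\omega+\Z$, and put $\rho(i)=\sum_{i<l\le d}\eta_l$ for $i\ge0$. Call $i\in\{0,\dots,d\}$ a vertex if $i\in\{0,d\}$ or $\eta_i>\eta_{i+1}$. Let $\beta\in\mathbb R$, and let $\theta_0,\dots,\theta_d\in A$ satisfy $w(\theta_i)\ge\beta+\rho(i)$, with equality at the vertices. Let $(a_n)_{n\ge0}$ be a bounded sequence in $\Q_p$ with $a_0\ne0$, and put $S_l=\sum_{i=0}^d\theta_ia_{i+l}$. Then there are $l\ge0$ and a vertex $i$ such that
\[
w(S_l)=w(\theta_ia_{i+l})\le v_p(a_0)+\beta+2\rho(0).
\]
\end{lemma}

\begin{proof}
Put $\rho_2(n)=\min\{\rho(i)+\rho(l)\mid i,l\ge0,\ i+l=n\}$. The successive differences $\rho_2(n)-\rho_2(n+1)$ are
\[
\eta_1,\eta_1,\eta_2,\eta_2,\dots,\eta_d,\eta_d,0,0,\dots
\]
The minimum is attained with $i$ a vertex. Indeed, if $n\ge2d$ we take $i=d$. Otherwise $2i_1\le n<2i_2$ for consecutive vertices $i_1<i_2$. We then take $i=i_1$ if $n\le i_1+i_2$, and $i=i_2$ if not.

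Let $n$ be the least index minimizing $v_p(a_n)+\rho_2(n)$, and write $n=i+l$ as above. Let $i'\in\{0,\dots,d\}$ be different from $i$, and put $n'=i'+l$. We claim that
\[
v_p(a_{n'})+\rho_2(n')>v_p(a_n)+\rho_2(n).
\]
For $i'<i$ this holds by the choice of $n$. If $i'>i$, then $i<d$ and so $n<2d$. Then $\rho_2(n)-\rho_2(n')$ is a nonempty sum of $\eta$'s. It is therefore irrational, and equality is impossible. This proves the claim. It follows that
\begin{align*}
w(\theta_{i'}a_{n'})&\ge\beta+\rho_2(n')-\rho(l)+v_p(a_{n'})\\
&>\beta+\rho_2(n)-\rho(l)+v_p(a_n)=w(\theta_ia_n).
\end{align*}
Hence $w(S_l)=w(\theta_ia_n)\le\beta+\rho_2(n)+v_p(a_n)\le\beta+2\rho(0)+v_p(a_0)$.
\end{proof}

Call a positive integer \emph{round} if it has the form $k=k_0p^N$ with $1\le k_0\le p$ and $N\ge0$. The ratio of two consecutive round integers is at most $2$. If $k$ is round, the multiset
\begin{equation}\label{multi}
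\{v_p(i-M)\mid 0\le i<k,\ i\ne M\}
\end{equation}
is the same for all $0\le M<k$. Indeed, it has $k/p^\nu-1$ elements $\ge\nu$ for $0\le\nu\le N$, and none greater than $N$.

\begin{proposition}\label{linear}
Let $L$ be a $G_m$-stable lattice in a crystalline representation $V$ of $G_K$ with weights in $[-r,r]$. Let $x>1/e$ be irrational, and let $k$ be a round integer with $k\le r$ and $kx>2r\omega$. Put
\[
C=(2r+k-2)\omega+2(k-1)\Bigl(m+\frac p{p-1}\Bigr).
\]
Then $p^{\lfloor C\rfloor}(V/L)^{G_\infty}\subset(V/L)^{G_m}$.
\end{proposition}

\begin{proof}
Let $y\in V$ represent a $G_\infty$-invariant class and let $\ell\in L^\vee$. The sequence $a_n=\ell((\tau-1)^{n+1}y)$ is bounded, since $\tau$ preserves $L$. It suffices to prove $v_p(a_0)\ge-C$. We may assume $a_0\ne0$.

By Lemma \ref{pole}, there are $f=\sum f_Mu^M\in\mfS$ and $z\in\mfM[1/p]$ with $w(f)\le r\omega$ and $fy-z\in B\otimes L$. Take $c_0=c(\tau)$. Since $\chi(\tau)=1$, we have $D_kz=P_k(\tau)z$. The operator $P_k(\tau)$ preserves $B\otimes L$. So Proposition \ref{cong} and \eqref{sandwich} give
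\[
\mft^{r-k}P_k(\tau)(fy)\in B\otimes L+u^kA\otimes V .
\]
As $k\le r$, the part of $f$ divisible by $u^k$ contributes an element of $u^kA\otimes V$. For the other terms we use $P_k(\tau)(u^My)=u^MP_k(Q^M\tau)y$. Define $\theta_i\in A$ by
\begin{align*}
\sum_{i=0}^{k-1}\theta_iX^{i+1}&=\mft^{r-k}\sum_{M<k}f_Mu^MP_k(Q^M(1+X))\\
&=\mft^{r-k}\sum_{M<k}f_Mu^MQ^{Mk}X\prod_{\substack{0\le i<k\\ i\ne M}}\bigl(X-(Q^{i-M}-1)\bigr).
\end{align*}
Applying $\ell\circ(\tau-1)^l\in L^\vee$, extended $B$-linearly, we obtain
\begin{equation}\label{approx}
S_l=\sum_{i=0}^{k-1}\theta_ia_{i+l}\in B+u^kA[1/p]\qquad(l\ge0).
\end{equation}

Let $\eta_1\ge\dots\ge\eta_{k-1}$ be the numbers $\omega+1+m+v_p(i)$, $1\le i<k$, in decreasing order, and define $\rho$ as in Lemma \ref{recur}. By \eqref{roots} and \eqref{multi}, for every $M<k$ these are the valuations of the $Q^{i-M}-1$. So the coefficient of $X^i$ in each product over $i\neq M$ has valuation at least $\rho(i)$, with equality at the vertices. The unique $M$ with $w(f_Mu^M)=w(f)$ satisfies $Mx\le r\omega<kx$, so it occurs in the sum. Hence the $\theta_i$ satisfy the hypothesis of Lemma \ref{recur}, with $d=k-1$ and
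\[
\beta=w(\mft^{r-k}f)\le(2r-k)\omega .
\]

Take $l$ and $i$ as in that lemma. Then $w(S_l)\equiv\beta+\rho(i)\equiv w(\mft^{r-1-i}f)$ modulo $\Z$. Therefore
\[
\ord(S_l)=\ord(\mft^{r-1-i}f)\le2r\omega/x<k .
\]
By \eqref{approx} and Lemma \ref{detect}, $0\le w(S_l)\le v_p(a_0)+\beta+2\rho(0)$. Finally $\rho(0)=(k-1)(\omega+1+m)+v_p((k-1)!)$ and $v_p((k-1)!)\le(k-1)/(p-1)$. So $\beta+2\rho(0)\le C$.
\end{proof}

\subsection{Proof of Theorem \ref{Main1}}

Let $\phi\colon T\to T'$ be $G_\infty$-equivariant. Write $T=L_2/L_1$ and $T'=L_2'/L_1'$ with lattices in $V$ and $V'$ as in Lemma \ref{descent}. If $s\ge s_0$, we conclude by Theorem \ref{Main2} and \eqref{graph}. So we may assume $e(r-1)\ge p-1$ and $s\ge68\kappa r$.

We view $\phi$ as a $G_\infty$-invariant element of $\Hom(V,V')/\Hom(L_2,L_1')$. For $x$ and $k$ as in Proposition \ref{linear}, the map $p^{\lfloor C\rfloor}\phi$ is $G_m$-equivariant. If $\lfloor C\rfloor\ge1$, we apply Proposition \ref{level} to $\Gamma_\phi$, with $\mu=m$, $n=\lfloor C\rfloor$ and the least possible $d$. In either case $\phi$ is $G_s$-equivariant provided that
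\begin{equation}\label{final}
s\ge C':=m+C+\log_p\frac{er}{e+p-1}.
\end{equation}
The logarithm is at most $\min\{r,re_0\}$. It remains to choose $x$ and $k$ with $C'\le68\kappa r$.

Suppose $e_0\le1/4$. Then $p\ge5$, $m=0$, $\kappa=e_0$ and $re_0>1$. Take $x$ slightly larger than $1/e$, so that $\omega=xe_0$ is close to $1/(p-1)\le e_0$. Let $k$ be the least round integer greater than $2re_0$. Then $kx>2r\omega$ and $k\le4re_0\le r$. We get
\[
C'\le3re_0+10re_0+re_0=14\kappa r .
\]

Suppose $e_0>1/4$. Let $i\ge1$ be the least integer with $p^i\ge8e_0$, and take $x$ slightly larger than $8i$. By \eqref{omega}, $\omega\le i+x/8<x/4$. Let $k$ be the largest round integer $\le r$. Then $k>r/2$, so $kx>2r\omega$. We get
\[
C'\le(6i+2m+5)r .
\]
We now use Lemma \ref{mlem}. If $e_0<1$, then $p\ge3$, $i\le2$ and $m=0$, so $C'\le17r\le68\kappa r$. If $e_0\ge1$, then $i\le\kappa+3$ and $m\le\kappa+1$, so $C'\le(8\kappa+25)r\le33\kappa r$. \qed

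\begin{remark}\label{const}
As $\kappa\to\infty$, the constant $68$ can be replaced by $2+o(1)$, uniformly in $r$. Take $\kappa^2<x<\kappa^2+1$, and let $k$ be the least round integer greater than $2r\omega/x$. Then $\omega=\kappa+O(\log\kappa)$ and $k-1=O(r/\kappa)$. So \eqref{final} gives $C'\le2\kappa r+O(r\log\kappa)$.
\end{remark}

\section{Crystalline lifts and lower bounds}

In this section $K$ is finite over $\Q_p$. To prove $T\in\Rcris$, it suffices to write $T|_{G_{K'}}$ as a quotient of a crystalline lattice with weights in $[0,r]$ for some finite unramified $K'/K$. Indeed, the induced lattice is crystalline with the same weights and surjects onto $T$; see \cite[Section 5.1]{Oz1}.

\subsection{Lifting extension classes}

Call a crystalline representation $V$ \emph{positive} if its weights are $\ge0$ and all Frobenius slopes of $D_{\mathrm{cris}}(V^\vee)$ are $>0$. The rational Tate module of a connected $p$-divisible group is positive. Positivity is preserved by subquotients, direct sums, tensor products and finite unramified base change. It implies $(V^\vee)^{I_K}=0$.

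\begin{lemma}\label{lift}
Let $U$ be a $G_K$-stable lattice in a positive representation $V$, and let $M=U/U'$ be a finite quotient. Every class in $H^1(K,M(1))$ lifts to $H^1(K',U(1))$ for some finite unramified $K'/K$, and every such lift is crystalline.
\end{lemma}

\begin{proof}
The obstruction lies in $H^2(K,U'(1))$. Put $N=\Hom(U',\Q_p/\Z_p)$. The restriction map to $H^2(K',U'(1))$ is dual to the trace $N^{G_{K'}}\to N^{G_K}$. Since $N^{I_K}$ is finite, the trace vanishes when $[K':K]$ is sufficiently divisible.

By \cite[Proposition 3.8 and Corollary 3.8.4]{BK}, the annihilator of $H^1_f(K',V(1))$ is $H^1_f(K',V^\vee)$, and the latter has dimension
\[
\dim H^0(K',V^\vee)+\dim_{\Q_p}D_{\mathrm{dR},K'}(V^\vee)/\mathrm{Fil}^0=0 .
\]
So $H^1_f(K',V(1))=H^1(K',V(1))$.
\end{proof}

Let $F/\Q_p$ be a finite extension containing the Galois closure of $K$, with residue field $\F$. Let $\chi_{\mathrm{LT}}\colon G_K\to\cO_K^\times$ be a Lubin--Tate character. For each embedding of the residue field of $K$ into $\F$, number the embeddings $\sigma\colon K\to F$ above it by $t(\sigma)=0,\dots,e-1$. For $i\ge0$ put
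\[
\psi_i=\prod_\sigma(\sigma\circ\chi_{\mathrm{LT}})^{\lfloor(i(p-1)+t(\sigma))/e\rfloor}.
\]
Above each residual embedding the exponents add up to $i(p-1)$. So the reduction of $\psi_i$ is the $i(p-1)$-th power of a norm to $\F_p^\times$, and is trivial. The weights of $F(\psi_i)$ lie in $[0,\lceil i/e_0\rceil]$. The exponents are nondecreasing in $i$, so $F(\psi_i\psi_{i'}^{-1}\chi^h)$ is positive for $i>i'$ and $h\ge0$.

\subsection{Torsion points of a Tate curve}

Let $E_\pi$ be the Tate curve with parameter $\pi$. The module $E_\pi[p^n]$ is an extension of $\Z/p^n$ by $\Z/p^n(1)$. The stabilizer of its point $\pi_n$ is $G_n$. Hence
\begin{equation}\label{tate}
E_\pi[p^n]\in\Rcris\ \Longrightarrow\ s(K,r)\ge n .
\end{equation}
Put
\[
h_0=\lceil1/e_0\rceil,\quad n_0=\max\{1,\lfloor\kappa\rfloor\},\quad b=\lfloor(r-1)/h_0\rfloor,\quad\lambda=n_0b+v_p(b!).
\]

\begin{lemma}\label{coef}
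There are a positive representation $V$ with weights in $[0,h_0]$, a vector $y\in V$ and a linear form $\ell$ on $V$ such that $\ell(gy)\in1+p^{n_0}\Z_p$ for all $g\in G_K$.
\end{lemma}

\begin{proof}
If $e_0<1$, then $n_0=1$. Take $V=F(\psi_1)$ and $y=1$. For $\ell$ take a $\Z_p$-linear lift of a composite $\cO_F\to\F\to\F_p$ sending $1$ to $1$.

If $e_0\ge1$, put $n=n_0$, so that $e\ge p^{n-1}(p-1)$. Then the monic polynomial $\pi^{-p^n}((1+\pi Z)^{p^n}-1)$ has coefficients in $\cO_K$. With the law $Z+Z'+\pi ZZ'$ it defines a well-known finite flat model of $\mu_{p^n}$ (see \cite{To}). Its special fiber is a subgroup of $\mathbb G_a$. So its Cartier dual is connected, with generic fiber $\Z/p^n$. By Raynaud's theorem \cite[Th\'eor\`eme 3.1.1]{BBM}, this dual embeds in an abelian scheme, hence in a connected $p$-divisible group $H$. Thus there is $y\in T_pH\smallsetminus pT_pH$ fixed by $G_K$ modulo $p^n$. Take $\ell\in(T_pH)^\vee$ with $\ell(y)=1$.
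\end{proof}

\begin{proposition}\label{tatelift}
We have $E_\pi[p^\lambda]\in\Rcris$. In particular $s(K,r)\ge\lambda$.
\end{proposition}

\begin{proof}
We may assume $b\ge1$. Let $a(g)=\ell(gy)$ be as in Lemma \ref{coef}, and define a function $a'$ on $G_K$ by
\[
1-a'=\prod_{i=0}^{b-1}\Bigl(1-\frac a{1+ip^{n_0}}\Bigr).
\]
Writing $a=1+p^{n_0}a_1$, the right side is a unit times $p^{n_0b}\,b!\binom{a_1}b$. So $a'\equiv1$ mod $p^\lambda$. On the other hand, $a'$ is a polynomial in $a$ of degree $b$ without constant term. Hence $a'(g)=\ell'(gy')$ for a vector $y'$ of $\bigoplus_{i=1}^bV^{\otimes i}$ and a linear form $\ell'$. This representation is positive, with weights in $[0,r-1]$.

Let $U$ be the $\Z_p$-span of $G_Ky'$. Then $\ell'$ induces a $G_K$-invariant surjection $U\to\Z/p^\lambda$. By Lemma \ref{lift}, over a finite unramified extension of $K$, the module $E_\pi[p^\lambda]$ is a quotient of a crystalline extension of $\Z_p$ by $U(1)$. This extension has weights in $[0,r]$. The last assertion follows from \eqref{tate}.
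\end{proof}

\begin{proof}[Proof of Theorem \ref{Main3}]
If $e_0\ge1$, then $\lambda\ge\lfloor\kappa\rfloor(r-1)\ge\kappa(r-1)/2$. If $e_0<1$, then $r-1\ge h_0$ and $h_0<2/e_0$, so $\lambda\ge b\ge(r-1)/(2h_0)\ge\kappa(r-1)/4$. This gives the lower bounds in (1) and (2).

The upper bounds follow from Theorem \ref{Main1}, since $j\le\kappa+\log_p(r-1)$ when $e_0\ge1$. Under the hypothesis of (3) we have $j=\lfloor\kappa\rfloor$ and $r-1<p$. Hence $s_0=j(r-1)\le\lambda$.
\end{proof}

\subsection{Representations killed by $p$}

\begin{proof}[Proof of the second assertion of Theorem \ref{Main4}]
Let $G_K$ act on $T_d=\F[X]/(X^{d+1})$ by
\[
g\cdot f(X)=(1+X)^{c(g)}f\bigl((1+X)^{\chi(g)}-1\bigr).
\]
There are exact sequences $0\to\F(d)\to T_d\to T_{d-1}\to0$. We claim that, over a finite unramified extension of $K$, the module $T_d$ is the reduction of a crystalline $\cO_F$-lattice $L_d$ which is a successive extension of the characters $\psi_i\chi^i$, $0\le i\le d$.

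This is clear for $d=0$. Given $L_{d-1}$, put
\[
U=\Hom_{\cO_F}\bigl(L_{d-1},\cO_F(\psi_d\chi^{d-1})\bigr).
\]
The representation $U[1/p]$ is crystalline with graded pieces $\psi_d\psi_i^{-1}\chi^{d-1-i}$, $i<d$, so it is positive. The reduction of $U(1)$ is $\Hom_\F(T_{d-1},\F(d))$. Lemma \ref{lift}, applied over the field of definition of $L_{d-1}$, lifts the class of $T_d$ and proves the claim.

The weights of $L_d$ lie in $[0,d+\lceil d/e_0\rceil]$. Hence $T_d\in\Rcris$ whenever $er\ge d(e+p-1)$. Suppose $er\ge p^s(e+p-1)$ and take $d=p^s$. The element $1\in T_d$ is fixed by $G_\infty$. An element $g\in G_s$ with $c(g)=p^s$ sends it to $1+X^{p^s}\ne1$. So the inclusion $\F_p\to T_d$ is $G_\infty$-equivariant but not $G_s$-equivariant.
\end{proof}

\begin{remark}
Suppose $e(r-1)\ge p-1$, and let $d$ be the least integer with $er<p^d(e+p-1)$. By the results above, the least $s$ which works for all objects of $\Rcris$ killed by $p^n$ lies between $\max\{d,\min\{n,\lambda\}\}$ and $\min\{n-1+d,\,68\kappa r\}$. It is therefore comparable to $\min\{n+d,\kappa r\}$, with absolute constants.
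\end{remark}

\end{document}
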